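# A structure theorem for non-monotone information that admits stochastic integration

Claude

*Autonomous unpublished manuscript*

**Abstract.** When records are deleted or summarized, the value of a claim is a conditional expectation along a family of sigma-algebras that is not a filtration. We determine, among all such families, those for which one can integrate against these values. There is an equivalent measure under which the values of all bounded claims are integrators if and only if the information is a filtration up to finitely many random revisions of the record. Finite variation can be achieved if and only if the information is generated by a step process. Outside the first class, the value of a generic bounded claim is not a semimartingale in any filtration. For Markovian information the criterion is equivalent to the semimartingale property, with no change of measure. We apply the results to data erasure in life insurance, to credit scores and to the time reversal of martingales.

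## 1 Introduction

Let $\xi$ be a discounted claim, and let $\mathcal G_t$ be the information that may be used at time $t\in[0,T]$. The valuation of the claim is the process

$$V^\xi_t=E[\xi\mid\mathcal G_t].\tag{1.1}$$

Hedging gains, insurance surplus and Thiele's equation are all expressed by integrals against such processes. If $\mathcal G=(\mathcal G_t)$ is a filtration, these integrals exist because $V^\xi$ is a martingale. We ask when they exist if information can also be lost.

**Example 1.1 (Erasure of tracker data).** An insurer receives a continuous stream of health data. The policyholder may request erasures, or the provider may automatically delete everything older than one year. Does the reserve have a stochastic differential?

**Example 1.2 (Markovian approximations).** A bank values a claim on the basis of the current credit score $R_t$ alone, so that $\mathcal G_t=\sigma(R_t)$. For which score processes is the value a semimartingale?

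Christiansen (2021) developed a calculus for (1.1) when $\mathcal G$ is generated by a marked point process with deletions. Christiansen & Furrer (2021) applied it to state-wise reserves. In that framework bounded claims have valuations of finite variation. The first paper stresses the importance of the semimartingale property for applications and leaves a theory beyond point processes open.

We find the exact range of such a theory, as far as stochastic integration is concerned. Two kinds of information were known to admit it: filtrations, and the current state of a step process. They can be combined into

$$\mathcal G_t=Z_t^{-1}(\mathcal S_t),\tag{1.2}$$

where $(\mathcal S_t)$ is a filtration on a space of records and $Z$ is a record-valued process with finitely many jumps. A record is read progressively and is occasionally replaced by another one. Our main result is that there are no other possibilities. We assume no Markov property, driving noise or densities.

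- All bounded claims have valuations that are integrators under some equivalent measure if and only if $\mathcal G$ has the form (1.2).
- The valuations have finite variation under some equivalent measure if and only if $(\mathcal S_t)$ can be chosen constant. So a pathwise Stieltjes calculus for all bounded claims cannot go beyond step processes.
- If $\mathcal G$ is not of the form (1.2), then under every equivalent measure the valuation of a generic bounded claim is not a semimartingale, even in its own filtration.

The theorems do not exclude weaker descriptions of (1.1) outside this class, such as forward-backward decompositions in the spirit of Lyons & Zheng (1988). They show that the resulting processes cannot all be integrators.

The first statement is a converse to the boundedness of martingale transforms (Burkholder, 1966). The closest earlier structure theorem is due to Jacod & Skorohod (1994), who characterized the filtrations whose martingales all have finite variation. Our second statement is its counterpart without monotonicity. Walsh (1982) constructed a martingale whose time reversal is not a semimartingale. We show that this is the generic behaviour in every filtration that carries a bounded martingale of infinite variation.

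The proofs borrow several ideas. Maurey's (1974) factorization theorem was applied to stochastic integrators by Bichteler (1981). We combine it with the variance bound for Skorohod integrals (see Nualart, 2006), in its version for random signs. The sufficiency part uses enlargement by an honest time (Barlow, 1978; Jeulin, 1980). Encoding information in the value of a process is the device of Walsh (1982), who attributes it to Barlow.

Section 2 introduces the basic concepts, and Section 3 states the main theorems. Section 4 bounds the number of information losses, and Section 5 derives (1.2) from this bound. Section 6 constructs optional projections and stochastic integrals. Section 7 treats the semimartingale property. Section 8 returns to the examples.

## 2 Integrators and information loss

Let $(\Omega,\mathcal A,P)$ be a complete probability space with null sets $\mathcal Z$, and let $\mathcal A$ be countably generated up to null sets. Let $T<\infty$, and let $\mathcal G=(\mathcal G_t)_{t\in[0,T]}$ be any family of complete sub-sigma-algebras. For each $t$ we fix a $[0,1]$-valued random variable $Y_t$ with $\mathcal G_t=\sigma(Y_t)\vee\mathcal Z$.

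We write $E_t=E[\,\cdot\mid\mathcal G_t]$ and $\mathbb D=\{k2^{-n}T:0\le k\le2^n,\ n\ge0\}$. The smallest right-continuous filtration containing $\mathcal G$ is denoted by $\mathcal F$. For a partition $\pi$ of the form $0=t_0<\dots<t_n=T$ we put $\Delta_k\xi=E_{t_{k+1}}\xi-E_{t_k}\xi$.

**Definition 2.1 (integrator).** A strategy $H$ consists of a partition and of $\mathcal G_{t_k}$-measurable positions $H_k$ with $|H_k|\le1$. Its gain from a process $X$ is

$$H\bullet X=\sum_kH_k(X_{t_{k+1}}-X_{t_k}).$$

A $\mathcal G$-adapted process is an *integrator* if it has a càdlàg modification and the set of its gains is bounded in probability.

For a filtration with the usual conditions, the integrators are the semimartingales, by the Bichteler–Dellacherie theorem (see Protter, 2005). In general the definition subjects the trader to the same information restrictions as the valuation. Stopping is then unavailable, and a strategy need not remain admissible when its partition is refined.

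**Definition 2.2 (information loss).** For $s<t$ let

$$\ell(s,t)=\sup_{A\in\mathcal G_s}\ \inf_{A'\in\mathcal G_t}P(A\,\triangle\,A').$$

The *total loss* is $\sup_\pi\sum_k\ell(t_k,t_{k+1})$. We call $\mathcal G$ *right-continuous* if $E_u\xi\to E_t\xi$ in $L^1$ as $u\downarrow t$, for all $t<T$ and all bounded $\xi$.

The quantity $\ell$ is one half of the distance of Boylan (1971). Filtrations are the families with total loss zero. Right-continuity extends to integrable $\xi$ by approximation, so by Bayes' formula it is invariant under equivalent changes of measure.

**Lemma 2.3.** *Suppose that sigma-algebras $\mathcal B$ and $\mathcal C$ have the same trace on $A\in\mathcal A$, up to null sets, and let $|\xi|\le1$. Then*

$$\big|E[\xi|\mathcal B]-E[\xi|\mathcal C]\big|\le2\cdot\mathbf 1_{A^c}+2P(A^c|\mathcal B)+2P(A^c|\mathcal C).$$

*In particular, the $L^1$-distance of the two conditional expectations is at most $6P(A^c)$.*

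*Proof.* On $A$, the ratio $E[\xi\mathbf 1_A|\mathcal B]/P(A|\mathcal B)$ is the conditional expectation under $P(\cdot|A)$ given the trace of $\mathcal B$. It differs from $E[\xi|\mathcal B]$ by at most $2P(A^c|\mathcal B)$. The same holds for $\mathcal C$, and the two ratios agree on $A$. ∎

## 3 Filtrations with finitely many revisions

**Definition 3.1.** We call $\mathcal G$ a *filtration with finitely many revisions* if there are

- a set $S$ with a right-continuous filtration $(\mathcal S_t)_{t\in[0,T]}$,
- an almost surely finite random number $N$ and random times $0=\tau_0<\dots<\tau_N\le T$, with $\tau_i=\infty$ for $i>N$,
- random variables $\zeta_0,\zeta_1,\dots$ with values in $(S,\mathcal S_T)$,

such that the process $Z_t=\zeta_i$, $\tau_i\le t<\tau_{i+1}$, satisfies

$$\mathcal G_t=Z_t^{-1}(\mathcal S_t)\vee\mathcal Z,\qquad t\in[0,T].$$

The times $\tau_1,\dots,\tau_N$ are the *revisions*, and the intervals $[\tau_i,\tau_{i+1})\cap[0,T]$ are the *spells*. If $\mathcal S_t$ can be chosen independent of $t$, we say that $\mathcal G$ is *generated by a step process*.

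The definition depends on $P$ only through its null sets. The revision times need not be part of the admissible information. Right-continuous filtrations correspond to $N=0$, and the information in Christiansen (2021) is generated by a step process.

**Theorem 3.2.** *The following are equivalent.*

(a) *Under some $Q\sim P$, the valuation of every bounded claim is an integrator.*

(b) *$\mathcal G$ is right-continuous and has finite total loss under some $Q\sim P$.*

(c) *$\mathcal G$ is a filtration with finitely many revisions.*

*If* (c) *holds, then* (a) *and* (b) *hold for every $Q\sim P$ under which $N$ is integrable.*

Such a measure always exists: take $dQ/dP$ proportional to $1/(1+N)$. Example 8.4 shows that the change of measure cannot be omitted.

A *backward gain* is defined like a gain, but with $\mathcal G_{t_{k+1}}$-measurable positions $H_k$.

**Theorem 3.3.** *The following are equivalent.*

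(a) *Under some $Q\sim P$, the valuation of every bounded claim has a càdlàg modification of finite variation.*

(b) *Under some $Q\sim P$, the valuation of every bounded claim is an integrator whose backward gains are also bounded in probability.*

(c) *$\mathcal G$ is generated by a step process.*

We call $\mathcal G$ *Markovian* if $\sigma(\mathcal G_s:s\le t)$ and $\sigma(\mathcal G_s:s\ge t)$ are conditionally independent given $\mathcal G_t$, for every $t$.

**Theorem 3.4.**

(i) *Suppose that $\mathcal G$ is not a filtration with finitely many revisions, and let $Q\sim P$. Then for all $\xi$ in a dense $G_\delta$-subset of $L^\infty$, no modification of the $Q$-valuation is an integrator, or a semimartingale in any filtration.*

(ii) *Suppose that $\mathcal G$ is Markovian under $P$. Then all bounded claims have $P$-valuations that are $\mathcal F$-semimartingales if and only if $\mathcal G$ is a filtration with finitely many revisions.*

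Theorems 3.2 and 3.3 are proved at the end of Section 6, and Theorem 3.4 in Section 7.

## 4 Counting information losses

For $s<t$ let $K_{s,t}(y,\cdot)$ be a regular conditional distribution of $Y_s$ given $Y_t=y$. Define

$$p_{s,t}=K_{s,t}(Y_t,\{Y_s\}),\qquad D_{s,t}=\{p_{s,t}<2/3\},\qquad L_\pi=\sum_k\mathbf 1_{D_{t_k,t_{k+1}}}.$$

Let $\varphi_{s,t}(y)$ be the lower median of $K_{s,t}(y,\cdot)$. This is a Borel function, and

$$Y_s=\varphi_{s,t}(Y_t)\quad\text{outside }D_{s,t}.\tag{4.1}$$

Thus $L_\pi$ counts the steps at which the previous state is not reliably recoverable. The key property is

$$\text{the family }(L_\pi)_\pi\text{ is bounded in probability.}\tag{4.2}$$

**Theorem 4.1.** *Property* (4.2) *holds if the total loss is finite. It also holds if $V^\xi$ is an integrator for every bounded $\xi$.*

We prepare the proof with three lemmas.

**Lemma 4.2.** *If $V^\xi$ has a càdlàg modification for every bounded $\xi$, then*

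$$\kappa(\eta):=\sup\Big\{P\big(\max_kE_{t_k}\mathbf 1_A>1/6\big):\ \pi\text{ a partition},\ P(A)\le\eta\Big\}\longrightarrow0\qquad(\eta\downarrow0).$$

*Proof.* Put $A^*=\sup_{t\in\mathbb D}E_t\mathbf 1_A$. By right-continuity, $A^*$ almost surely dominates each $E_t\mathbf 1_A$.

If the claim fails, there are $\gamma>0$ and events $A_n$ with $\sum P(A_n)<\infty$ and $P(A_n^*>1/6)>\gamma$. Passing to the unions $\bigcup_{m\ge n}A_m$, we may assume that $A_n$ decreases to a null set. Then $(A_n\setminus A_m)^*\uparrow A_n^*$ as $m\to\infty$. Hence there are disjoint events $B_j$ with $P(B_j^*>1/6)>\gamma$.

Let $x(t)=(E_t\mathbf 1_{B_j})_j$ for $t\in\mathbb D$. These vectors almost surely lie in the unit ball of $\ell^1$. For each sequence of signs $\varepsilon$, the process $\sum_j\varepsilon_jx_j(t)$ is the valuation of a bounded claim. So it almost surely has one-sided limits along $\mathbb D$ everywhere. This event is jointly measurable in $(\omega,\varepsilon)$, as one sees by counting upcrossings. By Fubini's theorem, for almost every $\omega$ the limits exist for almost every $\varepsilon$, where the signs are independent and symmetric.

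Fix such an $\omega$ and a monotone sequence $(s_n)$ in $\mathbb D$. Then $\sum_j\varepsilon_jx_j(s_n)$ converges boundedly for almost every $\varepsilon$, and hence in mean square. This means that $x(s_n)$ converges in $\ell^2$. So $\{x(t):t\in\mathbb D\}$ is relatively compact in $\ell^2$, which gives $B_j^*=\sup_tx_j(t)\to0$. This contradicts $P(B_j^*>1/6)>\gamma$. ∎

We use the following theorem of Maurey (1974). If $K$ is compact, $\mu$ is a probability measure and $U:C(K)\to L^0(\mu)$ is linear and continuous, then there is a measurable $w>0$ such that $wU$ maps $C(K)$ boundedly into $L^2(\mu)$. The little Grothendieck inequality (see Pisier, 2012) states that $\sum_j\|wUf_j\|_2^2\le\frac\pi2\|wU\|^2\|\sum_jf_j^2\|_\infty$ for finite families. Together they give

$$\sum_j(Uf_j)^2<\infty\ \text{ almost surely, whenever }\sum_jf_j^2\le1.\tag{4.3}$$

**Lemma 4.3.** *Suppose that the gains of $V^\xi$ are bounded in probability for each bounded $\xi$. Then each of the following families is bounded in probability:*

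(1) *the gains $H\bullet V^\xi$, over all strategies $H$ and all $|\xi|\le1$;*

(2) *the sums $W=\sum_j\sum_k(\Delta_k\xi_j)^2$, over all partitions and all finite families with $\sum_j\xi_j^2\le1$.*

*Proof.* The maps $\xi\mapsto H\bullet V^\xi$ from $L^\infty$ to $L^0$ are linear, continuous and pointwise bounded. So (1) follows from the Banach–Steinhaus theorem.

Adjoin independent symmetric signs $\varepsilon_k$ to the probability space, and put $U_\pi\xi=\sum_k\varepsilon_k\Delta_k\xi$. By (1) there are $c_n>0$ such that $c_n|U_\pi\xi|>2^{-n}$ has probability at most $2^{-n}$, for all $\pi$ and all $|\xi|\le1$.

If (2) fails, there are $\gamma>0$, partitions $\pi_n$ and families $(\xi^n_j)_j$ whose sums $W_n$ satisfy $P(c_n^2W_n>2)>\gamma$. The bounded sequences $(\xi^n)_n$ in $L^\infty$ form a $C(K)$-space. On this space the series $\sum_nc_nU_{\pi_n}\xi^n$ converges almost surely. It maps the unit ball to a set that is bounded in probability, so it defines a continuous operator into $L^0$.

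Apply (4.3) to the elements that have $\xi_j^n$ in coordinate $n$ and zero elsewhere. It follows that

$$c_n^2\sum_j(U_{\pi_n}\xi_j^n)^2\to0\quad\text{almost surely.}$$

Given $\omega$, this variable has mean $c_n^2W_n$ and second moment at most $3(c_n^2W_n)^2$. By the Paley–Zygmund inequality it exceeds $1$ with probability at least $\gamma/12$, a contradiction. ∎

Let $g=(g_j)$ be finitely many independent symmetric signs, with expectation $E_g$. A function $v$ of $g$ can be written uniquely as $v=\bar v^j+g_j\,\partial_jv$, where $\bar v^j$ and $\partial_jv$ do not depend on $g_j$.

**Lemma 4.4.** *For any functions $v_j$ of $g$,*

$$E_g\Big(\sum_jg_jv_j-\sum_j\partial_jv_j\Big)^2\le E_g\sum_jv_j^2+E_g\sum_{i,j}(\partial_iv_j)^2.$$

*Proof.* The expression in parentheses is $\sum_jg_ju_j$ with $u_j=\bar v_j^{\,j}$. For $i\ne j$, averaging over $g_i$ and $g_j$ gives $E_g[g_ig_ju_iu_j]=E_g[\partial_ju_i\,\partial_iu_j]$. Now use the Cauchy–Schwarz and Jensen inequalities. ∎

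*Proof of Theorem 4.1.* For a finite $\mathcal G_s$-measurable partition $\mathcal P$ of $\Omega$, put

$$p^{\mathcal P}=\sum_{B\in\mathcal P}\mathbf 1_BE_t\mathbf 1_B.$$

Along the partitions generated by dyadic intervals of $Y_s$ we have $p^{\mathcal P}\downarrow p_{s,t}$.

Suppose first that the total loss is finite. Let $A$ be a union of cells of $\mathcal P$, chosen uniformly at random. The average of $E(\mathbf 1_A-E_t\mathbf 1_A)^2$ over $A$ is $\frac14E[1-p^{\mathcal P}]$, and each term is at most $\ell(s,t)$. Hence $P(D_{s,t})\le12\,\ell(s,t)$, and $E L_\pi$ is bounded.

Now suppose that all bounded valuations are integrators. Fix $\pi$, an integer $m\ge1$ and a dyadic partition $\mathcal P_k$ as above for each step $(t_k,t_{k+1})$. Put $D_k=\{p^{\mathcal P_k}<2/3\}$ and $L=\sum_k\mathbf 1_{D_k}$. We construct a random claim and a random strategy whose gain is of order $\sqrt m$ when $L\ge m$.

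*Step 1: the claim and the strategy.* For $j=(k,B)$ with $B\in\mathcal P_k$ let

$$a_j=m^{-1/2}\,\mathbf 1_{B\cap D_k}\,\mathbf 1_{\{\sum_{l\le k}\mathbf 1_{D_l}\le m\}}.$$

Then $\sum_ja_j^2\le1$ and $\sum_ja_j=(L\wedge m)/\sqrt m$. Adjoin independent signs $g_j$, and write $\bar P,\bar E$ for the product measure and its expectation. The operators $E_t$ act for each fixed $g$. Define

$$\Sigma=\sum_jg_ja_j,\qquad\xi=\tanh\Sigma,\qquad H_k=-\sum_{B\in\mathcal P_k}g_{(k,B)}\mathbf 1_B.$$

By the mean value theorem, with $c=\cosh^{-2}4$,

$$0\le\partial_j\xi\le a_j,\qquad\text{and}\qquad\partial_j\xi\ge c\,a_j\ \text{ on }\{|\Sigma|\le2\}.\tag{4.4}$$

Given $\omega$, the event $\{|\Sigma|\le2\}$ has probability at least $3/4$.

*Step 2: the systematic part of the gain is bounded.* The gain is $\sum_jg_jv_j$, where $v_{(k,B)}=-\mathbf 1_B\Delta_k\xi$. Put

$$\Theta=\sum_j\partial_jv_j=\sum_{j=(k,B)}\mathbf 1_B(E_{t_k}-E_{t_{k+1}})\partial_j\xi.$$

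Lemma 4.4 gives

$$E_g(H\bullet V^\xi-\Theta)^2\le E_g\sum_k\Big((\Delta_k\xi)^2+\sum_i(\Delta_k\partial_i\xi)^2\Big).$$

The expectation $E_g$ is a finite average, and $\xi^2+\sum_i(\partial_i\xi)^2\le2$. So the right-hand side is twice a sum $W$ of the kind in Lemma 4.3(2). By both parts of that lemma and Chebyshev's inequality, $\Theta$ is bounded in $\bar P$-probability, uniformly in $\pi$, $m$ and $(\mathcal P_k)$.

Given $\eta>0$, choose $C>0$, depending on none of these, such that $G=\{\Theta\le C\}$ has $\bar P(G^c)\le\eta$. Let $\Lambda=\{\max_kE_{t_k}\mathbf 1_{G^c}>1/6\}$. The $g$-section of $G^c$ has probability at most $\sqrt\eta$, except for a set of $g$ of probability at most $\sqrt\eta$. Hence

$$\bar P(\Lambda)\le\sqrt\eta+\kappa(\sqrt\eta).$$

*Step 3: a lower bound.* Conditional expectations are self-adjoint, so

$$C\ge\bar E[\mathbf 1_G\Theta]=\sum_{j=(k,B)}\bar E\big[\partial_j\xi\cdot(E_{t_k}-E_{t_{k+1}})(\mathbf 1_B\mathbf 1_G)\big].$$

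The factor $\partial_j\xi$ is nonnegative and vanishes outside $B\cap D_k$. On $B\cap D_k$ we have

$$E_{t_k}(\mathbf 1_B\mathbf 1_G)=E_{t_k}\mathbf 1_G,\qquad E_{t_{k+1}}(\mathbf 1_B\mathbf 1_G)\le E_{t_{k+1}}\mathbf 1_B<2/3.$$

There the second factor is therefore at least $1/6$ outside $\Lambda$, and it is always at least $-1$. With (4.4) we obtain

$$C\ge\sqrt m\,\Big(\frac c8P(L\ge m)-2\bar P(\Lambda)\Big).$$

As the $\mathcal P_k$ are refined, $L$ increases to $L_\pi$. Thus

$$\sup_\pi P(L_\pi\ge m)\le\frac8c\Big(\frac C{\sqrt m}+2\sqrt\eta+2\kappa(\sqrt\eta)\Big).$$

Let $m\to\infty$ and then $\eta\to0$, using Lemma 4.2. ∎

**Remark 4.5.** Path regularity entered only through the conclusion of Lemma 4.2, which is invariant under time reversal. So if the backward gains of all bounded valuations are bounded in probability too, the reversed family $(\mathcal G_{T-t})$ also satisfies (4.2).

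## 5 Reconstruction of the records

Property (4.2) concerns one partition at a time, and the recovery maps for different partitions need not be compatible. This section makes them compatible.

**Theorem 5.1.** *If $\mathcal G$ is right-continuous and satisfies* (4.2)*, it is a filtration with finitely many revisions. If the reversed family also satisfies* (4.2)*, then $\mathcal G$ is generated by a step process.*

Let $\dagger$ be an additional point, which all maps below leave fixed. The next result says that the state process is piecewise deterministic in reversed time.

**Proposition 5.2.** *Under* (4.2) *there are Borel maps $\Phi_{s,t}$ of $[0,1]\cup\{\dagger\}$, for $s\le t$ in $\mathbb D$, with*

$$\Phi_{t,t}=\mathrm{id},\qquad\Phi_{r,t}=\Phi_{r,s}\circ\Phi_{s,t},$$

*and there is a nondecreasing process $M:\mathbb D\to\mathbb N_0$ such that almost surely*

$$Y_s=\Phi_{s,t}(Y_t)\qquad\text{whenever }s\le t\text{ and }M(s)=M(t).\tag{5.1}$$

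*Proof.* *Step 1: a majority vote.* Let $\pi_n$ be the $n$-th dyadic partition. For $s<t$ in $\pi_n$, let $\varphi^n_{s,t}$ be the composition of the maps $\varphi$ along the steps of $\pi_n$ between $s$ and $t$. Let $A^n_{s,t}$ be the event that none of the corresponding events $D$ occurs. By (4.1), $Y_s=\varphi^n_{s,t}(Y_t)$ on $A^n_{s,t}$. For the finitely many $n$ with $s$ or $t$ outside $\pi_n$, define these objects arbitrarily.

By the theorem of Komlós (1967), an $L^1$-bounded sequence has a subsequence all of whose further subsequences converge almost surely in the Cesàro sense. A diagonal argument gives one sequence $(n_i)$ along which $\mathbf 1_{A^n_{s,t}}$ and $\mathbf 1_{\{L_{\pi_n}>m\}}$ have almost sure Cesàro limits $w_{s,t}$ and $v_m$, for all $s,t,m$. The $v_m$ decrease, and $Ev_m\to0$ by (4.2). So almost surely $v_m\le1/4$ for some $m=m(\omega)$.

Let $\psi_{s,t}(y)$ be the upper limit, as $i\to\infty$, of the lower median of $\varphi^{n_1}_{s,t}(y),\dots,\varphi^{n_i}_{s,t}(y)$. Put $\psi_{t,t}=\mathrm{id}$. On $\{w_{s,t}>1/2\}$, a strict majority of these values at $y=Y_t$ eventually equals $Y_s$. Hence $Y_s=\psi_{s,t}(Y_t)$ on that event.

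*Step 2: finitely many spells.* Call an interval $[s,t]$ with endpoints in $\mathbb D$ *bad* if $Y_s\ne\psi_{s,t}(Y_t)$. Suppose that $l$ bad intervals have disjoint interiors. For large $n$, the number of them for which $A^n_{s,t}$ fails is at most $m+l\,\mathbf 1_{\{L_{\pi_n}>m\}}$. Taking Cesàro limits gives $l/2\le m+l/4$, so $l\le4m$.

Let $M(t)$ be the maximal number of bad intervals in $[0,t]$ with disjoint interiors. It is finite, measurable and nondecreasing. If $M(s)=M(t)$, then $[s,t]$ contains no bad interval.

*Step 3: consistency.* Call a function $y:\mathbb D\cap[s,t]\to[0,1]$ a *thread* if $y_u=\psi_{u,v}(y_v)$ for all $u\le v$ in its domain. Call it a *lineage* if it is a thread on each closed interval of some finite subdivision of $[s,t]$ by points of $\mathbb D$.

Restrictions and concatenations of lineages are lineages. Two lineages on $[s,t]$ with the same final value coincide, as one sees by passing to a common subdivision and working backwards.

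Let $\Phi_{s,t}(y)$ be the initial value of the lineage on $[s,t]$ that ends in $y$, and let it be $\dagger$ if there is none. Only countably many subdivisions and conditions are involved, so $\Phi_{s,t}$ is Borel. The composition rule follows from restriction and concatenation. If $M(s)=M(t)$, then $Y$ is a thread on $[s,t]$ by Step 2, which gives (5.1). ∎

**Lemma 5.3.** *Let $(\mathcal S^0_u)_{u\in\mathbb D}$ be a filtration on a set $S$, let $z^0,z^1,\dots$ be $S$-valued random variables, and let $M:\mathbb D\to\mathbb N_0$ be a nondecreasing process. Suppose that*

$$\mathcal G_u=(z^{M(u)})^{-1}(\mathcal S^0_u)\vee\mathcal Z,\qquad u\in\mathbb D.$$

*If $\mathcal G$ is right-continuous, then Definition 3.1 holds with $\mathcal S_t=\bigcap_{u>t}\mathcal S^0_u$ for $t<T$ and $\mathcal S_T=\mathcal S_T^0$.*

*Proof.* Put $Z_t=z^{M(t+)}$ for $t<T$ and $Z_T=z^{M(T)}$. This is a right-continuous step process, and the claim holds at $T$.

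Fix $t<T$ and let $u\downarrow t$ in $\mathbb D$. The sigma-algebras $\mathcal G_u$ and $Z_t^{-1}(\mathcal S_u^0)$ have the same trace on $\{M(u)=M(t+)\}$, and the probability of this event tends to one. Moreover $Z_t^{-1}(\mathcal S_u^0)$ decreases to $Z_t^{-1}(\mathcal S_t)$, because an upper limit of $\mathcal S^0_u$-measurable functions is $\mathcal S_t$-measurable.

Lemma 2.3 and reverse martingale convergence give $E_u\xi\to E[\xi\mid Z_t^{-1}(\mathcal S_t)]$ for bounded $\xi$. By right-continuity this limit is also $E_t\xi$. So the two sigma-algebras agree up to null sets. ∎

*Proof of Theorem 5.1.* Let $S=([0,1]\cup\{\dagger\})^{\mathbb D}$, and let $\mathcal S^0_u$ be generated by the coordinates $s\le u$. Define

$$z^i_s=\Phi_{s,t}(Y_t)\quad\text{for any }t\ge s\text{ with }M(t)=i,$$

and put $z^i_s=\dagger$ if there is no such $t$. By (5.1) and the composition rule, the choice of $t$ does not matter. For $s\le u$ we have $z^{M(u)}_s=\Phi_{s,u}(Y_u)$, and this equals $Y_u$ for $s=u$. So Lemma 5.3 applies and proves the first assertion.

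For the second, apply Proposition 5.2 also to the reversed family. We obtain Borel maps $\Psi_{s,t}$ with $\Psi_{r,t}=\Psi_{s,t}\circ\Psi_{r,s}$, and a nondecreasing process $M':\mathbb D\to\mathbb N_0$, such that $Y_t=\Psi_{s,t}(Y_s)$ whenever $s\le t$ and $M'(s)=M'(t)$.

Call a $[0,1]$-valued function $y$ on an interval of $\mathbb D$ *rigid* if

$$y_u=\Phi_{u,v}(y_v)\quad\text{and}\quad y_v=\Psi_{u,v}(y_u)\qquad\text{for all }u\le v\text{ in its domain.}$$

Two rigid functions that agree at one time agree on their common domain, and their union is rigid by the composition rules. Hence there is a unique maximal rigid function with value $y$ at time $t$. Extend it by $\dagger$ to an element $\chi_t(y)$ of $S$.

The map $\chi_t$ is Borel. Indeed, its coordinate $s<t$ is $\Phi_{s,t}(y)$ if $u\mapsto\Phi_{u,t}(y)$ is rigid on $[s,t]$, and is $\dagger$ otherwise; the case $s>t$ is symmetric. Its coordinate $t$ is $y$, so $\chi_t(Y_t)$ generates $\mathcal G_t$.

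On each level set of $M+M'$ the path of $Y$ is rigid, so $\chi_t(Y_t)$ is constant there. Apply Lemma 5.3 with $M+M'$, with these constant values as the $z^i$, and with the constant filtration $\mathcal S^0_T$. ∎

## 6 Optional projections and stochastic integrals

We now prove sufficiency, for processes as well as for claims.

**Theorem 6.1.** *Let $\mathcal G$ be a filtration with finitely many revisions and $EN<\infty$. Let $X$ be a càdlàg process with*

$$E\Big[(1+N)\sup_t|X_t|\Big]<\infty.\tag{6.1}$$

*Then $(E_tX_t)$ has a càdlàg modification $X^{\mathcal G}$. Suppose in addition that*

$$\sup_\pi\sum_kE\big|E_{t_k}[X_{t_{k+1}}-X_{t_k}]\big|<\infty.\tag{6.2}$$

*Then $X^{\mathcal G}$ is an integrator. Moreover, for every bounded càdlàg $\mathcal G$-adapted process $H$, the limit*

$$\int_{(0,T]}H_{t-}\,dX^{\mathcal G}_t=\lim_{|\pi|\to0}\sum_kH_{t_k}\big(X^{\mathcal G}_{t_{k+1}}-X^{\mathcal G}_{t_k}\big)$$

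*exists in probability.*

Condition (6.2) holds for processes of integrable variation, and for quasimartingales in any filtration containing $\mathcal G$.

The proof takes place on the space of spells,

$$\hat\Omega=\{(\omega,i):0\le i\le N(\omega)\}.$$

We equip it with the completed product $\hat P$ of $P$ and counting measure. This measure has finite mass $1+EN$, so the usual martingale theory applies. Define

$$\zeta(\omega,i)=\zeta_i(\omega),\qquad\alpha=\tau_i,\qquad\beta=\tau_{i+1},\qquad J_t=\mathbf 1_{\{\alpha\le t<\beta\}}.$$

The projection onto $\omega$ identifies $\{J_t=1\}$, with the restriction of $\hat P$, with $(\Omega,P)$. It identifies the trace of $\zeta^{-1}(\mathcal S_t)$ with $\mathcal G_t$. Filtrations are extended as constants beyond $T$.

**Lemma 6.2.** *There is a filtration $\mathcal K\supseteq\zeta^{-1}(\mathcal S)$ on $\hat\Omega$, satisfying the usual conditions, such that*

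(1) *$\beta$ is a stopping time;*

(2) *the trace of $\mathcal K_t$ on $\{J_t=1\}$ is $\mathcal G_t$;*

(3) *the càdlàg submartingale $b_t=\hat P(\alpha\le t\mid\mathcal K_t)$ satisfies $\inf_{t\in[\alpha,T]}b_t>0$ almost everywhere.*

*Proof.* Let $\mathcal H_t$ be the completion of $\bigcap_{u>t}\big(\zeta^{-1}(\mathcal S_u)\vee\sigma(\beta\wedge u)\big)$. On $\{\beta\ge t+1/n\}$, a bounded $\mathcal H_t$-measurable variable equals $f_n(\zeta)$ for some $\mathcal S_{t+1/n}$-measurable $f_n$. So on $\{\beta>t\}$ it equals $(\limsup f_n)(\zeta)$. Hence $\mathcal H_t$ and $\zeta^{-1}(\mathcal S_t)$ have the same trace on $\{\beta>t\}$.

We use the standard fact that the martingale closed by $\mathbf 1_A$ has a strictly positive infimum on $A$. Let $a_t=\hat P(\alpha\le t\mid\mathcal H_t)$, in its càdlàg version. For $q\in\mathbb D$ and $t\ge q$ we have $a_t\ge\hat P(\alpha\le q\mid\mathcal H_t)$. Therefore

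$$\inf_{t\in[q,T]}a_t>0\qquad\text{on }\{\alpha\le q\}.\tag{6.3}$$

It follows that $\rho=\sup\{t:a_t=0\}$, with $\sup\emptyset=0$, satisfies $\rho\le\alpha$.

Put $\mathcal K_t=\bigcap_{u>t}\big(\mathcal H_u\vee\sigma(\rho\wedge u)\big)$. On $\{\rho\le t\}$, the time $\rho$ equals the $\mathcal H_t$-measurable variable $\sup\{s\le t:a_s=0\}$. The same argument with upper limits shows that $\mathcal K_t$ and $\mathcal H_t$ have the same trace on $\{\rho\le t\}$. This proves (1) and (2).

On $\{\rho\le t\}\in\mathcal K_t$ we have

$$b_t=\frac{a_t}{\hat P(\rho\le t\mid\mathcal H_t)}\ge a_t\qquad\text{and}\qquad b_t\ge\hat P(\alpha=\rho\mid\mathcal K_t).$$

By right-continuity both inequalities hold simultaneously for all $t\in[\rho,T]$. On $\{\alpha=\rho\}$ the second one gives (3). On $\{\alpha>\rho\}$ we have $a_\alpha>0$, so (3) follows from the first one, the right-continuity of $a$ and (6.3). ∎

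*Proof of Theorem 6.1.* By (6.1), the càdlàg process $XJ$ has a $\hat P$-integrable supremum. So its $\mathcal K$-optional projection $c$ is càdlàg (Dellacherie & Meyer, 1982, Chapter VI). On $\{\beta>t\}$ we have $\hat E[J_t|\mathcal K_t]=b_t$. Bayes' formula and Lemma 6.2(2) show that

$$X^{\mathcal G}_t(\omega):=\frac{c_t(\omega,i)}{b_t(\omega,i)},\qquad\tau_i(\omega)\le t<\tau_{i+1}(\omega),\tag{6.4}$$

is a version of $E_tX_t$. It is càdlàg by Lemma 6.2(3). Formula (6.4) extends Proposition 4.2 of Christiansen (2021).

Assume (6.2). For $s<t$, write $X_tJ_t-X_sJ_s=X_t(J_t-J_s)+(X_t-X_s)J_s$. Lemma 6.2(2) gives

$$\hat E\big|\hat E[c_t-c_s\mid\mathcal K_s]\big|\le\hat E\big[|X_t|\,|J_t-J_s|\big]+E\big|E_s[X_t-X_s]\big|.$$

The variation of $J$ is at most $2$. Thus $c$ is a quasimartingale, and so a semimartingale by Rao's theorem (see Protter, 2005). Consequently $x^\epsilon=c/(b\vee\epsilon)$ is a $\mathcal K$-semimartingale for each $\epsilon>0$.

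Let $\Omega_\epsilon$ be the event that $b\ge\epsilon$ throughout all spells. Then $P(\Omega_\epsilon)\to1$ as $\epsilon\downarrow0$. On $\Omega_\epsilon$ the process $X^{\mathcal G}$ agrees with $x^\epsilon$ on each spell.

The positions of a strategy have the form $H_k=h_k(Z_{t_k})$, with $h_k$ being $\mathcal S_{t_k}$-measurable and bounded by $1$. Let $I$ be the elementary integral process of the $\mathcal K_{t_k}$-measurable variables $h_k(\zeta)$ against $x^\epsilon$. Separating the steps that contain a revision, we get on $\Omega_\epsilon$

$$|H\bullet X^{\mathcal G}|\le2N\sup_t|X^{\mathcal G}_t|+2\sum_{i\le N}\sup_t|I_t(\cdot,i)|.$$

The suprema of $|I|$ are bounded in $\hat P$-measure, uniformly over all strategies. Hence $X^{\mathcal G}$ is an integrator.

Finally let $H$ be bounded, càdlàg and adapted. Formula (6.4), applied to $H$, gives a càdlàg $\mathcal K$-adapted process $h^\epsilon$ that agrees with $H$ on the spells, on $\Omega_\epsilon$. The Riemann sums of $h^\epsilon$ against $x^\epsilon$ converge to $I^\epsilon=\int h^\epsilon_-\,dx^\epsilon$, uniformly in time and in measure.

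So on $\Omega_\epsilon$ the steps inside a spell contribute $I^\epsilon_{\beta-}-I^\epsilon_\alpha$ in the limit, where $I^\epsilon_{\infty-}=I^\epsilon_T$. The step containing the revision $\tau_i$ contributes $H_{\tau_i-}(X^{\mathcal G}_{\tau_i}-X^{\mathcal G}_{\tau_i-})$. There are finitely many spells, and $P(\Omega_\epsilon)\to1$, so the Riemann sums converge in probability. ∎

**Remark 6.3.** On $\Omega_\epsilon$, the process $X^{\mathcal G}$ is a finite concatenation of pieces of the classical semimartingale $x^\epsilon$. The last argument therefore also shows that its quadratic variation exists and that Itô's formula holds in the usual form.

*Proof of Theorem 3.2.* We may rename $Q$ as $P$. Condition (a) implies right-continuity. So each of (a) and (b) implies (c), by Theorems 4.1 and 5.1.

Assume (c) and $EN<\infty$. Theorem 6.1 with $X\equiv\xi$ gives (a), and hence right-continuity. For $B\in\mathcal S_s$, the events $Z_s^{-1}(B)\in\mathcal G_s$ and $Z_t^{-1}(B)\in\mathcal G_t$ agree unless there is a revision in $(s,t]$. So the total loss is at most $EN$, which gives (b). ∎

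*Proof of Theorem 3.3.* Clearly (a) implies (b). Theorem 4.1, Remark 4.5 and Theorem 5.1 show that (b) implies (c).

Assume (c), and change the measure so that $EN<\infty$. The valuations are càdlàg by Theorem 6.1. On the event that there is no revision in $(s,t]$, the traces of $\mathcal G_s$ and $\mathcal G_t$ agree. By Lemma 2.3, the expected variation of $V^\xi$ along any partition is at most $6\|\xi\|_\infty EN$. Monotone convergence along the dyadic partitions gives (a). ∎

## 7 The semimartingale property

A valuation may reveal much less than $\mathcal G$, so being a semimartingale in its own filtration could be weaker than being an integrator. The next lemma removes this difficulty for generic claims.

**Lemma 7.1.** *Let $h$ be $\mathcal G_t$-measurable with finitely many values. The set of $\xi\in L^\infty$ for which $h$ is almost surely a Borel function of $E_t\xi$ contains a dense open set.*

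*Proof.* Let $\xi\in L^\infty$ and $r>0$. Round $E_t\xi$ to a fine grid and add a sufficiently small positive multiple of $h$. This gives a finitely valued $\mathcal G_t$-measurable $W$ that determines $h$ and satisfies $\|W-E_t\xi\|_\infty<r$.

The claim $\xi'=\xi+W-E_t\xi$ has $E_t\xi'=W$. If $\|\xi''-\xi'\|_\infty$ is less than half the smallest gap between the values of $W$, then $W$ is recovered from $E_t\xi''$ by rounding. ∎

*Proof of Theorem 3.4.* (i) Rename $Q$ as $P$. The claims with a càdlàg valuation form a closed subspace of $L^\infty$. If this subspace is proper, its complement is open and dense, and we are done.

Otherwise Theorem 3.2 gives a bounded $\xi_0$ and $\gamma>0$ with the following property. For every $\lambda$, some strategy satisfies $P(|H\bullet V^{\xi_0}|>\lambda)>2\gamma$. By approximation, its positions can be taken finitely valued.

Call a strategy *price-based* for $\xi$ if each $H_k$ is a Borel function of $V^\xi_{t_k}$. Let $O_l$ be the interior of the set of claims $\xi$ that have a price-based strategy with

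$$P(|H\bullet V^\xi|>l)>\gamma.\tag{7.1}$$

We show that $O_l$ is dense. Given $\xi$ and $r>0$, choose $H$ as above for $\lambda=2l/r$. By linearity, one of the claims $\xi\pm r\xi_0$ satisfies (7.1) with this $H$, and so do all claims in a neighbourhood of it. By Lemma 7.1, $H$ is price-based on a dense open subset of that neighbourhood.

By Baire's theorem, $\bigcap_lO_l$ is a dense $G_\delta$-set. For $\xi$ in this set, the price-based gains are not bounded in probability. Price-based strategies are admissible in Definition 2.1, and they are simple predictable in every complete filtration to which $V^\xi$ is adapted. This proves (i).

(ii) Necessity follows from (i). For sufficiency let $|\xi|\le1$, fix a partition, and put $\mathcal B_k=\mathcal G_{t_k}\vee\mathcal G_{t_{k+1}}$. As in Section 2 of Christiansen (2021), split the increments into a forward and a backward part:

$$\Delta_k\xi=d_k-e_k,\qquad d_k=E[\xi|\mathcal B_k]-E_{t_k}\xi,\qquad e_k=E[\xi|\mathcal B_k]-E_{t_{k+1}}\xi.$$

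By the Markov property, the $d_k$ are martingale differences for $\mathcal F^0_t=\sigma(\mathcal G_s:s\le t)$. Since $Ed_k^2=E[\xi d_k]$, orthogonality gives $\sum_kEd_k^2\le1$.

Write $Y_{t_k}=f_k(Z_{t_k})$ with $f_k$ being $\mathcal S_{t_k}$-measurable, and let

$$C_k=\{f_k(Z_{t_k})\ne f_k(Z_{t_{k+1}})\}\in\mathcal B_k.$$

Then $\sum_k\mathbf 1_{C_k}\le N$. Outside $C_k$, the traces of $\mathcal B_k$ and $\mathcal G_{t_{k+1}}$ agree. Lemma 2.3 gives

$$|e_k|\le4\cdot\mathbf 1_{C_k}+2E_{t_{k+1}}\mathbf 1_{C_k}.$$

Let $\theta_k$ be the indicator of $\{\sum_{l>k}\mathbf 1_{C_l}\le m\}$. It is measurable with respect to $\sigma(\mathcal G_s:s\ge t_{k+1})$, so the Markov property gives

$$E\sum_k\theta_kE_{t_{k+1}}\mathbf 1_{C_k}=E\sum_k\theta_k\mathbf 1_{C_k}\le m+1.$$

On $\{N\le m\}$ all $\theta_k$ equal one. Hence $\sum_k|e_k|$ is bounded in probability, uniformly over partitions. So are the gains of $V^\xi$ under all $\mathcal F^0$-adapted strategies bounded by one.

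Doob's upcrossing strategy now shows that $V^\xi$ has one-sided limits along $\mathbb D$. The family $\mathcal G$ is right-continuous by Theorem 3.2, so the right limits form a càdlàg modification. Approximating trading times from the right extends the bound on gains to all simple $\mathcal F$-predictable strategies bounded by one. The Bichteler–Dellacherie theorem completes the proof. ∎

## 8 Examples

A simple test excludes many information structures. In a filtration with finitely many revisions, $Y_s$ is a fixed Borel function of $Y_t$ unless there is a revision in $(s,t]$. Hence, almost surely,

$$p_{s,t}=0\quad\Longrightarrow\quad\text{there is a revision in }(s,t].\tag{8.1}$$

**Example 8.1 (Erasure of tracker data).** Let the data be an arbitrary càdlàg process $U$. Suppose that the policyholder makes $N$ requests, each of which erases a past time interval $[u,v)$. The requests may depend on the data and on private knowledge of the future.

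Let $\zeta_i$ be the path of $U$ with the passages erased by the first $i$ requests blanked out. Let $\mathcal S$ be the right-continuous canonical filtration on path space. If $EN<\infty$, Theorem 6.1 applies to every bounded liability process of integrable variation. The reserve then has a stochastic differential and obeys Itô's formula, even if the data are diffusive or non-Markovian.

Automatic deletion behaves differently. Let $U$ be a Lévy process, let $T>1$, and put

$$\mathcal G_t=\sigma\big(U_v-U_u:(t-1)^+\le u\le v\le t\big)\vee\mathcal Z.$$

This information is Markovian. If $U$ is a compound Poisson process with drift, it is generated by a step process, namely the list of jumps in the window.

Otherwise the increments of $U$ have no atoms (Sato, 1999, Theorem 27.4). For $1\le s<t\le s+1$, the increment $U_{t-1}-U_{s-1}$ is known at time $s$ and independent of $\mathcal G_t$. So $p_{s,t}=0$, and (8.1) would force infinitely many revisions.

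By Theorem 3.4, all bounded claims have semimartingale valuations under automatic deletion if and only if the data are compound Poisson with drift.

**Example 8.2 (Markovian approximations).** Let $\mathcal G_t=\sigma(R_t)\vee\mathcal Z$. If $R$ is a right-continuous step process, as in rating models, Theorem 3.3 applies.

Suppose instead that $(R_s,R_t)$ has a joint density for all $0<s<t$, as for a Brownian score. Then $p_{s,t}=0$, so (8.1) excludes finitely many revisions. Under every equivalent measure, the valuation of a generic bounded claim is not a semimartingale in any filtration. This holds whether or not $R$ is a Markov process.

**Example 8.3 (Time reversal of martingales).** Let $\mathcal H$ be a filtration with the usual conditions, and put $\mathcal G_t=\mathcal H_{(T-t)-}$ with $\mathcal H_{0-}=\mathcal H_0$. The valuations are the time reversals of $\mathcal H$-martingales. Their backward gains are bounded in probability under every measure.

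Suppose that $\mathcal G$ has finitely many revisions. Theorems 3.2 and 3.3 give a measure $Q\sim P$ under which all bounded $\mathcal H$-martingales have finite variation. A bounded $P$-martingale is a $Q$-semimartingale with a locally bounded martingale part, so it has finite variation too.

Theorem 3.4 thus yields a dichotomy for every filtration. Either all bounded martingales have finite variation, or the time reversal of a generic bounded martingale is not a semimartingale in any filtration.

**Example 8.4 (The assumptions cannot be dropped).** Let $\Omega=\mathbb N_0$ with $P(\{j\})=q_j>0$. Assign $n_j$ half-open time intervals to each $j\ge1$, all with disjoint closures and arranged in increasing order in $(0,T)$. On outcome $j$, a mark is displayed during the intervals assigned to $j$. Nothing is displayed otherwise.

This information is generated by a step process with $N(j)=2n_j$. If $E\xi=0$, the variation of $V^\xi$ on the atom $\{0\}$ is

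$$2\sum_{j\ge1}\frac{n_jq_j|\xi(j)|}{1-q_j}.$$

An integrator must have finite variation on an atom.

- If $\sum n_jq_j=\infty$, some bounded claim does not give an integrator. So the change of measure in Theorems 3.2 and 3.3 is needed.
- If $q_j$ is proportional to $4^{-j}$ and $n_j=\xi(j)=2^j$ for $j\ge1$, then $N$ and $\xi$ are integrable, but the variation is infinite. So the weight $1+N$ in (6.1) is needed. For unbounded processes, the finite variation assertion in Theorem 4.1 of Christiansen (2021) also requires an additional moment condition.

Finally, let $W$ be a Brownian motion on $[0,1]$ and $T=2$. Let $\mathcal G_t$ be generated by the whole path for $t<1$, and by the path on $[0,t-1]$ for $t\ge1$. There is one revision, so all bounded valuations are integrators.

Take a bounded claim that generates $\sigma(W)$. Its valuation reveals the whole path at time $0$, and on $[1,2]$ it is a non-constant Brownian martingale, which has infinite variation with positive probability. It is therefore not a semimartingale in any filtration. So the Markov assumption in Theorem 3.4(ii) cannot be omitted, and in Theorem 3.2 it matters that the trader forgets as well.
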